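\documentclass[aps,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\ex}[1]{\langle #1\rangle}

\begin{document}

\title{Cnoidal Waves of Seventh- and Higher-order Korteweg-de Vries Equations:\\
Sharp Existence Range and Solutions of Every Modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all real cnoidal waves of the seventh-order Korteweg-de Vries (KdV) equation
$u_t+auu_x+bu_{3x}+cu_{5x}+du_{7x}=0$. They exist precisely when
$24457/160000\le bd/c^2<769/2500$, and for $bc<0$ they form one branch joining the two known sech solutions.
Mancas and Hereman had located two points of this branch numerically, both with modulus $k=\sqrt2/2$.

We then allow dispersion of any odd order $2N+1$ and prove that real cnoidal waves occur for every $N$ and
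every modulus $0<k<1$. For large $N$, the number of inequivalent waves of each modulus is at least the
$N$th Fibonacci number.
\end{abstract}

\maketitle

\section{Introduction}

Our starting point is the study by Mancas and Hereman \cite{MH} of the seventh-order KdV equation
\begin{equation}\label{kdv7}
u_t+auu_x+bu_{3x}+cu_{5x}+du_{7x}=0,\qquad ad\ne0,
\end{equation}
which is the case $N=3$ of
\begin{equation}\label{kdvN}
u_t+auu_x+\sum_{n=1}^N c_n\,u_{(2n+1)x}=0,\qquad ac_N\ne0 .
\end{equation}
All coefficients are real constants. Such equations model shallow water, plasmas and transmission lines;
see \cite{MH} for a survey. By a \emph{cnoidal wave of modulus $k$} we mean a traveling wave whose profile is a
nonconstant real polynomial in $\cn^2(\kappa\xi+\xi_0;k)$, with $\kappa,\xi_0$ real and $0<k<1$.

The case $N=1$ is classical. For $N=2$, Demina and Kudryashov \cite{DK} found all meromorphic traveling waves.
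For (\ref{kdv7}) the relevant parameter is $\alpha=bd/c^2$. Ma \cite{Ma} obtained a sech solution at
$\alpha=769/2500$, and Duffy and Parkes \cite{DP} a second one at $\alpha=2159/10^4$.
Mancas and Hereman fixed $k=\sqrt2/2$, solved the algebraic conditions numerically, and found cnoidal waves at
$\alpha\approx0.3075$ and $\alpha\approx0.2158$. Dang \cite{Dang} studied meromorphic solutions at seventh order
in the complex plane. At arbitrary order, sech solutions were treated by Yang \cite{Yang} and Parkes
{\it et al.} \cite{Parkes}, and for a cubic nonlinearity by Qiang {\it et al.} \cite{Qiang}.

These works lead to systems of algebraic equations. The difficulty addressed here is to decide when the
solutions give \emph{real, bounded} periodic waves. To our knowledge the following two results are new.

\begin{theorem}\label{th7}
Eq.~(\ref{kdv7}) has a cnoidal wave if and only if $c\ne0$ and
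\[
\frac{24457}{160000}\le\alpha<\frac{769}{2500}.
\]
Up to translations and Galilean boosts, there are exactly two such waves when
$24457/160000<\alpha<2159/10^4$, and exactly one in the rest of the range. No other nonconstant real bounded
traveling wave has an elliptic function as its profile.
\end{theorem}

Call two profiles equivalent if they are related by $U(\xi)\mapsto AU(\kappa\xi+\xi_0)+C$ with real constants
and $A\kappa\neq0$. Let $\nu_N(k)$ be the number of classes of cnoidal waves of modulus $k$ that solve some
equation (\ref{kdvN}) of order $2N+1$. As in \cite{MH,Qiang}, the dispersion coefficients are found together
with the wave.

\begin{theorem}\label{thN}
For all $N\ge1$ and $0<k<1$ one has $\nu_N(k)\ge1$. Moreover, there is an absolute constant $N_0$ such that
\[
\nu_N(k)\ge F_N\qquad(N\ge N_0,\ 0<k<1),
\]
where $F_1=F_2=1$ and $F_{N+1}=F_N+F_{N-1}$.
\end{theorem}

Setting $u=U(\xi)$, $\xi=x-\mathrm vt$, in (\ref{kdvN}) and integrating once gives
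\begin{equation}\label{ode}
U^2=P(D^2)U+\mathcal C,\qquad
P(D^2)=\frac2a\Big(\mathrm v-\sum_{n=1}^Nc_nD^{2n}\Big),\qquad D=\frac{d}{d\xi}.
\end{equation}
Every real polynomial $P$ of degree $N$ arises in this way.

\section{Elliptic Function Method}\label{method}

Write the invariants of the Weierstrass function $\wp$ as $g_2=y/12$ and $g_3=-w/216$, with $y,w$ real.
The period lattice is rectangular exactly when $\Delta=y^3-w^2>0$. If $\omega'$ is the imaginary half-period
and $e_1>e_2>e_3$ are the roots of $4e^3-g_2e-g_3$, then
\begin{equation}\label{wpcn}
\wp(\xi+\omega')=e_2-(e_2-e_3)\cn^2\!\big(\sqrt{e_1-e_3}\,\xi;k\big),\qquad k^2=\frac{e_2-e_3}{e_1-e_3}.
\end{equation}
The ratio $w/y^{3/2}$ increases from $-1$ to $1$ with $k$ and vanishes at $k^2=1/2$.

We first check that polynomials in (\ref{wpcn}) exhaust the elliptic solutions. The argument, based on
uniqueness of the Laurent series, is that of Eremenko \cite{Er}; see also \cite{DK}.

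\begin{lemma}\label{complete}
A nonconstant elliptic solution of (\ref{ode}) that is real and finite on the real axis is a cnoidal wave.
\end{lemma}

\begin{proof}
All poles have order $2N$ and the same leading coefficient. Suppose that two Laurent solutions first differ by
a term $Az^{j-2N}$, with $j\ge1$ and $A\ne0$. Then
\[
\prod_{l=0}^{2N-1}(j-2N-l)=2\prod_{l=0}^{2N-1}(2N+l).
\]
The left side is too small in modulus for $j<6N$ and too large for $j>6N$, so $j=6N$.
Multiplying (\ref{ode}) by $U'$ and integrating gives a first integral. Its values on the two series differ by
a nonzero multiple of
\[
\sum_{l=0}^{2N-1}(-1)^l\,(z^{-2N-1})^{(l)}\,(z^{4N})^{(2N-1-l)},
\]
which is a sum of positive constants. So the first integral determines the Laurent series.

Hence $U$ has a single pole $z_0$ modulo its lattice and is even about it, so it is a polynomial in
$\wp(z-z_0)$. Conjugation preserves the lattice and the class of $z_0$, and this class contains no real point.
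This forces a rectangular lattice and $z_0\in\mathbb R+\omega'$ modulo periods.
\end{proof}

For an odd polynomial $f(s)=\sum f_ns^{2n+1}$ put $W_f=\sum f_n\wp^{(2n)}$. Every polynomial in $\wp$ is
uniquely a constant plus some $W_f$, and $D^2W_f=W_{s^2f}$. If $\deg f=2N-1$, then
\begin{equation}\label{Phi}
W_f^2=W_\Phi+\text{const}
\end{equation}
for an odd polynomial $\Phi$ of degree $4N-1$. Product identities of this kind were applied to $N=1,2$ by
Leitner and Mikikits-Leitner \cite{LM}.

The function $AW_f+C$ solves (\ref{ode}), for some $\mathcal C$, exactly when $A\Phi+2Cf=P(s^2)f$.
Fix one rectangular lattice of modulus $k$. The poles of a wave determine its scale and translation. Therefore
\begin{equation}\label{crit}
\nu_N(k)=\#\{f\text{ real, odd, monic}:\ \deg f=2N-1,\ f\text{ divides }\Phi\}.
\end{equation}
The substitution $z\mapsto iz$ interchanges the sides of the period rectangle, takes real polynomials in $\wp$
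to real polynomials in the new $\wp$, and replaces $P(D^2)$ by $P(-D^2)$. Thus
\begin{equation}\label{dual}
\nu_N(k)=\nu_N\big(\sqrt{1-k^2}\big).
\end{equation}

For small $N$ one reads $\Phi$ from principal parts. The principal part of $W_f$ at $0$ is the Laplace
transform of $f$. If the regular part is $\sum u_nz^{2n}$, it follows that
\begin{equation}\label{laurent}
\Phi(s)=\int_0^sf(r)f(s-r)\,dr+2\sum_{n\ge0}u_nf^{(2n)}(s).
\end{equation}

\section{Cnoidal Wave Solutions}

\subsection{Cn solutions for the fifth-order KdV equation}\label{s5}

We recall this known case for later use. For $f=s^3+\sigma s$ one has $u_1=\sigma y/240-w/504$.
By (\ref{laurent}), $f$ divides $\Phi$ exactly when $31\sigma^3-21y\sigma+10w=0$. This cubic always has a real
root, so $\nu_2(k)\ge1$.

\subsection{Cn solutions for the seventh-order KdV equation}\label{s7}

We now prove Theorem~\ref{th7}. Let $f=s^5+\sigma s^3+\tau s$. The Laurent series of $\wp$ gives
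\[
u_0=\frac{\sigma y}{120}-\frac w{252},\qquad
u_1=\frac{y^2}{480}-\frac{\sigma w}{504}+\frac{\tau y}{240},\qquad
u_2=\frac{\sigma y^2}{5760}-\frac{yw}{3168}-\frac{\tau w}{6048}.
\]
Division of (\ref{laurent}) by $f$ yields
\[
13860\,\Phi=\big[5s^6+50\sigma s^4+(49\sigma^2+655\tau)s^2-V\big]f+R_1s^3+R_0s,
\]
where
\begin{align}
V&=49\sigma^3-681\sigma\tau-231\sigma y+110w,\nonumber\\
R_1&=49\sigma^4-730\sigma^2\tau+500\tau^2+1155(y+\tau)^2-1100\sigma w,\label{R}\\
R_0&=49\sigma^3\tau-681\sigma\tau^2+693\sigma\tau y+924\sigma y^2-(330\sigma^2+550\tau+1050y)w.\nonumber
\end{align}
Comparing the quotient with (\ref{ode}) fixes
\begin{equation}\label{st}
\sigma=\frac c{10d},\qquad 49\sigma^2+655\tau=\frac{5b}d .
\end{equation}
The cnoidal waves of (\ref{kdv7}) are therefore
\begin{equation}\label{sol7}
u=E-\frac{5544\,d}a\,\big(\wp^{(4)}+\sigma\wp''+\tau\wp\big)(x-\mathrm vt-\xi_0+\omega'),\qquad
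\mathrm v=aE+\frac{dV}5,
\end{equation}
where $E$ and $\xi_0$ are arbitrary and $(y,w)$ is a real solution of $R_1=R_0=0$ with $\Delta>0$.
It remains to count these pairs.

\subsubsection{Reduction to a plane cubic}

If $c=0$, then $R_1=0$ forces $y=0$, so $\Delta\le0$ and there is no wave. Let $c\ne0$. For real $\mu\ne0$ the
scaling
\begin{equation}\label{scale}
(\sigma,\tau,y,w)\mapsto(\mu\sigma,\mu^2\tau,\mu^2y,\mu^3w)
\end{equation}
preserves the equations, the value of $\alpha$ and the sign of $\Delta$. We may thus take $\sigma=-5$.
Put $T=4-\tau$ and $X=21(y-1)$. Then (\ref{st}) and $R_1=0$ give
\begin{equation}\label{alphaw}
\alpha=\frac{769-131T}{2500},\qquad
w=-\frac{231(y+\tau)^2+100\tau^2-3650\tau+6125}{1100},
\end{equation}
and $462R_0=0$ becomes
\begin{equation}\label{cubic}
11X^3-583TX^2+63T(191T-700)X-21T(3641T^2-145100T+252000)=0 .
\end{equation}
The discriminant of (\ref{cubic}) with respect to $X$ is
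\[
-924\cdot10^6\;T^2(4T-7)(64T-189)(4T^2+873T+74844),
\]
and the last factor is positive. Hence there are three distinct real roots for $7/4<T<189/64$, and only one for
$T\notin[7/4,189/64]$. At the endpoints the roots are
\[
T=\tfrac74:\ \ X=-\tfrac{63}4\ \text{(double)},\ \tfrac{497}4;\qquad\quad
T=\tfrac{189}{64}:\ \ X=-\tfrac{4221}{64},\ \tfrac{7119}{64}\ \text{(double)}.
\]
So the real locus is a single S-shaped curve. It follows the largest root from $T=-\infty$ to $T=189/64$,
returns along the middle root to $T=7/4$, and follows the smallest root to $T=+\infty$.

\subsubsection{The zeros of $\Delta$}

If $\sigma=-5$ and $y=w=0$, then $R_0=5\tau(681\tau-1225)$ and $R_1=5(331\tau^2-3650\tau+6125)$ have no common
zero. Any other point with $\Delta=0$ can be brought to $y=w=1$ by (\ref{scale}), with $\sigma$ free again. There
\[
R_1+R_0=(1+\sigma+\tau)\big[49\sigma^3-49\sigma^2-281\sigma+105-(681\sigma-1655)\tau\big].
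\]
If the bracket vanishes, then with $z=\sigma-2$,
\begin{align*}
\tfrac12(681\sigma-1655)^2R_1={}&z^4\,(1169287z^2-3388546z+3000000)\\
&+z^2\,(18050850z^2-60781640z+60000000)\\
&+(18855575z^2-23300286z+21842568).
\end{align*}
All three quadratics have negative discriminant, so $R_1\ne0$. If instead $\tau=-1-\sigma$, then
\[
R_1=(\sigma+5)(\sigma+10)(49\sigma^2-5\sigma+10),
\]
which leaves $(\sigma,\tau)=(-5,4)$ and $(-10,9)$. Thus $\Delta$ has exactly two zeros on the real curve
(\ref{cubic}), namely $(T,X)=(0,0)$ and $(7/4,-63/4)$.

\subsubsection{The admissible arc}

These two points cut the curve into three arcs, and $\Delta$ has constant sign on each. At $(T,X)=(-1,-21)$ the
left side of (\ref{cubic}) is positive, so the first arc contains a point with $X<-21$, that is, $y<0$.
The third arc contains $(189/64,-4221/64)$, where again $y<0$. Hence $\Delta<0$ on both. The middle arc contains
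$(7/4,497/4)$, where
\begin{equation}\label{sample}
y=\frac{83}{12},\qquad w=-\frac{389}{24},\qquad\Delta>0 .
\end{equation}
The cnoidal waves therefore correspond to the points of the open middle arc. It has one point over each
$T\in(0,7/4]$, two over each $T\in(7/4,189/64)$, and one over $T=189/64$. Together with (\ref{alphaw}) and
Lemma~\ref{complete}, this proves Theorem~\ref{th7}.

The ratio $w/y^{3/2}$ tends to $1$ at both ends of the arc and is negative at (\ref{sample}). So every $k$ with
$1/2\le k^2<1$ occurs at least twice. By (\ref{dual}), $\nu_3(k)\ge2$ for all $k$.

\subsection{Cn solutions for KdV equations of arbitrary order}\label{sN}

For general $N$ we locate the roots of $f$ instead of computing its coefficients. By (\ref{dual}) we may assume
$k^2\ge1/2$. Take the periods $2\pi i$ and $L\ge2\pi$, and set
\[
q=e^{-L}<0.00187,\qquad\rho_n=\frac{q^n}{1-q^n}.
\]
For $0<\operatorname{Re}z<L$ the Fourier expansion of $\wp$ gives
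\[
W_f(z)=\text{const}+\sum_{n\ne0}\frac{f(n)}{1-q^n}\,e^{-nz}.
\]
Square the series and compare coefficients in (\ref{Phi}), using the classical identities
\[
\frac{1-q^s}{(1-q^n)(1-q^{s-n})}=1+\rho_n+\rho_{s-n},\qquad\rho_{-n}=-1-\rho_n .
\]
This shows that $\Phi$ differs by a constant multiple of $f$ from
\begin{equation}\label{Psi}
\Psi(s)=S_f(s)+2\sum_{n\ge1}\rho_nf(n)\big[f(s-n)+f(s+n)\big].
\end{equation}
Here $S_f$ is the polynomial that equals $\sum_{n=1}^{s-1}f(n)f(s-n)$ at positive integers $s$.
Its sign between the integers is controlled by a formula of Abel-Plana type.

\begin{lemma}\label{plana}
For a real odd polynomial $f$ and noninteger $s>0$,
\[
S_f(s)=2\sum_{1\le n<s/2}f(n)f(s-n)-\frac{\sin\pi s}2\,I_f(s),\qquad
I_f(s)=\int_{-\infty}^\infty\left|\frac{f(s/2+i\eta)}{\sin\pi(s/2+i\eta)}\right|^2d\eta .
\]
\end{lemma}

\begin{proof}
Let $G$ be a polynomial with $G(z+1)-G(z)=f(z)f(s-z)$. Then $S_f(s)=G(s)-G(0)$, since both sides are
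polynomials in $s$ and agree at positive integers. The function
\[
M(z)=\pi\cot\pi z+\pi\cot\pi(s-z)=\frac{\pi\sin\pi s}{\sin\pi z\,\sin\pi(s-z)}
\]
has period $1$ and decays exponentially as $|\operatorname{Im}z|\to\infty$. Integrate $GM/2\pi i$ around the strip
$s/2\le\operatorname{Re}z\le s/2+1$. The two sides combine to $\frac12\sin(\pi s)I_f(s)$.
With $n_0=\lfloor s/2\rfloor$, the residues add up to
\[
G(n_0+1)-G(s-n_0)=2\sum_{n=1}^{n_0}f(n)f(s-n)-S_f(s).\qedhere
\]
\end{proof}

Choose an integer $m$ and a set $H\subset\{m+1,\dots,2m-1\}$, and put $J=\{1,\dots,m-1\}\cup H$.
We seek $f$ in the form
\begin{equation}\label{box}
f(s)=s\prod_{j\in J}(s^2-r_j^2),\qquad|r_j-j|\le\delta_j,\qquad
\delta_j=\begin{cases}2\lambda^j16^{-m},&0\le j<m,\\0.96^m,&j\in H.\end{cases}
\end{equation}
We use two cases:
\begin{enumerate}
\item[(i)] $m\ge4$, $H=\emptyset$ and $\lambda=8$;
\item[(ii)] $m$ exceeds a sufficiently large absolute constant, $H$ is arbitrary and $\lambda=12$.
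\end{enumerate}
In both cases $\delta_j<1/2$. The next estimate is proved in the Appendix.

\begin{lemma}\label{est}
In cases (i) and (ii), let $f$ be as in (\ref{box}), $j\in J$ and $s=j\pm\delta_j$. Then
\[
\mathcal E:=2\sum_{1\le n\le j/2}|f(n)f(s-n)|+2\sum_{n\ge1}\rho_n|f(n)|\big(|f(s-n)|+|f(s+n)|\big)
<\frac{|\sin\pi s|}2\,I_f(s).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thN}]
Consider the continuous map $(r_j)_{j\in J}\mapsto(\Psi(r_j))_{j\in J}$ on the box (\ref{box}).
By (\ref{Psi}) and Lemmas~\ref{plana} and~\ref{est}, its $j$th component has the sign of $-\sin\pi r_j$ on the
faces $r_j=j\pm\delta_j$. These two signs are opposite.

The Poincar\'e-Miranda theorem \cite{Mir} states that a continuous map from a box in $\mathbb R^n$ to
$\mathbb R^n$ has a zero if each component has opposite signs on the corresponding pair of faces.
At such a zero the odd polynomial $\Psi$ vanishes at the distinct points $0,\pm r_j$. Hence $f$ divides $\Phi$,
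and (\ref{crit}) gives a cnoidal wave with $N=m+|H|$.

Case (i) shows that $\nu_N(k)\ge1$ for $N\ge4$. The cases $N=2,3$ were settled in Sects.~\ref{s5}
and~\ref{s7}, and $f=s$ serves for $N=1$.

Any pair $(m,H)$ with $m+|H|=N$ has $m>N/2$, so case (ii) covers all of them when $N$ is large.
Rounding the roots of $f$ recovers $J$, and $m$ is the least positive integer outside $J$. Different pairs thus
give different $f$, and
\[
\nu_N(k)\ge\sum_{m\ge1}\binom{m-1}{N-m}=F_N .\qedhere
\]
\end{proof}

\section{Discussion and Conclusions}

Formula (\ref{sol7}) gives every cnoidal wave of (\ref{kdv7}) in terms of a root of the cubic (\ref{cubic}).
Whereas sech solutions require one of two values of $\alpha$, cnoidal waves exist on an interval. For $bc<0$
their branch leaves Ma's solitary wave at $\alpha=0.3076$, turns at $\alpha=0.15285625$, and ends at the
Duffy-Parkes wave at $\alpha=0.2159$. The two waves of \cite{MH} are its points with $k^2=1/2$.

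At higher orders, Theorem~\ref{thN} gives a number of real waves that grows at least like
$((1+\sqrt5)/2)^N$, uniformly in the modulus. Each wave comes with its equation, read from the quotient
$\Phi/f$. For $N\ge4$ we have not characterized the coefficient sets that occur. We have also not computed
$N_0$ or examined stability.

\appendix
\section{Estimates needed for Lemma~\ref{est}}

Below, $Y\lesssim Z$ means $Y\le m^CZ$ with an absolute constant $C$. All bounds are uniform in $q$, $H$, $j$
and the box. We write $\B$ for the beta function, $\psi=\Gamma'/\Gamma$, and $\ex n=\max(|n|-m,0)$.

\subsection{Reduction to integer points}

After multiplying $f$ by a constant, write $f=ph$ with
\[
p(z)=\frac z{(2m-1)!}\prod_{l=1}^{m-1}(z^2-r_l^2),\qquad h(z)=\prod_{l\in H}(r_l^2-z^2).
\]
At the center of the box, $p$ equals $p_0(z)=\binom{z+m-1}{2m-1}$. For integers $n$ define
\[
\beta(n)=|p_0'(n)|=\B(m+n,m-n)\quad(|n|<m),\qquad\beta(n)=|p_0(n)|\quad(|n|\ge m).
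\]
This function increases with $|n|$, is log-convex for $|n|<m$, and has $\beta(m-1)=1/(2m-1)$. Also
\begin{equation}\label{beta}
\frac{\beta(n)}{\beta(0)}=\prod_{l=1}^n\frac{m-1+l}{m-l}\le\binom{2n}n\le\frac{4^n}2\quad(1\le n<m),\qquad
\sum_{l\ge0}\beta(m+l)z^l=(1-z)^{-2m}.
\end{equation}
Put $\gamma_j=1/\B(2m+j,2m-j)\le\gamma_0$. The formula $\B(m,m)=2^{1-2m}\B(m,\frac12)$ and the bounds
$\sqrt{\pi/m}\le\B(m,\frac12)\le\sqrt{\pi/(m-1/2)}$ give, for $m\ge4$,
\begin{equation}\label{gam}
\beta(0)\lesssim4^{-m},\qquad\gamma_0\le0.4\sqrt m\,16^m,\qquad\gamma_0\beta(0)\le1.52\cdot4^m .
\end{equation}

\emph{The integral.} Squaring the series in (\ref{beta}) gives $S_{p_0}(s)=\binom{s+2m-1}{4m-1}$.
By Lemma~\ref{plana} and the reflection formula,
\[
I_{p_0}(s)=\frac2\pi\,\B(2m+s,2m-s)\qquad(0<s<2m).
\]
The integrand of $I_{p_0}$ is proportional to $|\Gamma(m+z)\Gamma(m-z)|^2$, where $z=s/2+i\eta$.
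For $r>0$ one has $e^{-\psi'(r)\eta^2}\le|\Gamma(r+i\eta)/\Gamma(r)|^2\le1$. So this integrand, normalized to a
probability density, is at most
\[
M_0=\sqrt{[\psi'(m+s/2)+\psi'(m-s/2)]/\pi}.
\]
Moving a real root of $p$ by $\epsilon$ changes $\log|p(z)|^2$ by at most $2\pi|\epsilon|$ in $L^1(d\eta)$.
Moreover $|h(z)|\ge h(s/2)>0$. Jensen's inequality now gives
\begin{equation}\label{Ilow}
I_f(s)\ge\frac2\pi\,\B(2m+s,2m-s)\,h(s/2)^2\exp\Big(-4\pi M_0\sum_{l=1}^{m-1}\delta_l\Big).
\end{equation}
Here $M_0$ is bounded, since $m-s/2\ge1/4$. In case (i), $\pi M_0^2\le\psi'(4)+\psi'(2)<1$.

\emph{The sums.} Each term of $\mathcal E$ belongs to a pair of integers with sum $j$, either $\{n,j-n\}$ or
$\{-n,j+n\}$. Write the pair as $n_1,n_2$ with $|n_1|\le n_2$, set $x=j/2<m$, and define
\[
\Theta=\prod_{r\in H}\max(1,\theta_r),\qquad
\theta_r=\frac{|r^2-n_1^2|\,|r^2-n_2^2|}{(r^2-x^2)^2}.
\]
Let $\mathcal E_0$ be obtained from $\mathcal E$ as follows:
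\begin{itemize}
\item replace $\rho_n$ by $q^n$, and multiply each term by its $\Theta$;
\item replace $|f(n)|$ by $\beta(n)$, with an extra factor $\delta_n$ if $n<m$;
\item replace $|f(s\pm n)|$ by $\beta(j\pm n)$, with an extra factor $\delta_j+\delta_{|j\pm n|}$ if $|j\pm n|<m$.
\end{itemize}
Let $\gamma=\gamma_0$ for $j<m$ and $\gamma=\gamma_j$ for $j>m$. We claim that
\begin{equation}\label{red}
\frac{\mathcal E}{\frac12|\sin\pi s|\,I_f(s)}\le K\,\frac{\gamma\,\mathcal E_0}{\delta_j},
\end{equation}
with $K=1.4$ in case (i) and $K=1+o(1)$ as $m\to\infty$ in case (ii).

To see this, let $\delta=\max\delta_l$. A linear factor of $f$ that is within $\epsilon$ of a nonzero integer
changes by a relative amount at most $\epsilon$. In case (ii) we also note that if a factor of $\theta_r$
vanishes, then $n_2\le4m$, and the perturbed $\theta_r$ is $O(m^3\delta)\le1$. Since $\delta$ is exponentially
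small, (\ref{Ilow}) gives (\ref{red}) in that case.

In case (i), $h=1$, $\delta=2^{-m-2}$ and $\sum\delta_l\le8\delta/7$. The values $p(n)$ and $p(s\pm n)$
contribute at most $(2m-1+32/7)\delta$ to $\log K$. The exponential in (\ref{Ilow}) contributes at most
$8.2\delta$, and $\B(2m+s,2m-s)\ge1/\gamma_0$. The factors $1/(1-q)$ and $\pi\delta_j/\sin\pi\delta_j$ contribute
less than $0.003$. The total is below $(2m+12)2^{-m-2}+0.003<\log1.4$.

\subsection{Bounds for $\Theta$}

We shall use three estimates:
\begin{align}
\Theta&\le3^{\ex{n_1}+\ex{n_2}}&&\text{if }|n_1|\ge x\text{ or }j<m,\label{T1}\\
\Theta&\lesssim(64/27)^{x^2/m}\,3^{\ex{n_1}+\ex{n_2}}&&\text{always},\label{T2}\\
\Theta&\le6^{\ex{n_2}}&&\text{if }|n_1|<m.\label{T3}
\end{align}
If $r\ge n_2$, then $\theta_r\le1$ by the inequality of arithmetic and geometric means. So only $r<n_2$ matters.

For $v\ge1$, the factors exceeding $1$ in the following product are those with $r\le m+l_0$, for some
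$l_0<\min(v,m)$. Hence
\begin{equation}\label{chi}
\prod_{r=m+1}^{2m-1}\max\Big(1,\frac{(m+v)^2-r^2}{r^2-m^2}\Big)
=\binom{v-1}{l_0}\prod_{l=1}^{l_0}\Big(1+\frac v{2m+l}\Big)\le2^v\Big(\frac32\Big)^v=3^v .
\end{equation}
Applied to $|n_1|$ and $n_2$, this gives (\ref{T1}) and (\ref{T2}) when $|n_1|\ge x$. If $|n_1|<x$, then
\[
\theta_r\le\frac{r^2(n_2^2-r^2)}{(r^2-x^2)^2}.
\]
For $j<m$ we have $(r^2-x^2)^2\ge r^2(r^2-m^2)$, so (\ref{chi}) again gives (\ref{T1}). In general one loses at
most the factor
\[
\prod_{r=m+1}^{2m-1}\Big(1-\frac{x^2}{r^2}\Big)^{-1}
\le\prod_{r=m+1}^{2m-1}\Big(1-\frac{m^2}{r^2}\Big)^{-x^2/m^2}\lesssim\Big(\frac{64}{27}\Big)^{x^2/m},
\]
by convexity and Stirling's formula. This proves (\ref{T2}).

For (\ref{T3}), write $n_2=m+v$ and $r=m+l$ with $l<v$. Since $0<(r+n_1)(r+n_2)\le(r+x)^2$,
\[
\theta_r\le\frac{(n_2-x)^2}{(r-x)^2}-1\le\frac{v^2}{l^2}-1 .
\]
Thus, for some $l_0<v$, we get $\Theta\le\binom{v-1}{l_0}\binom{v+l_0}{l_0}\le2^v\binom{v-1}{l_0}2^{l_0}\le6^v$.

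\subsection{The faces with $j<m$}

Let $\vartheta=1$ in case (i) and $\vartheta=3$ in case (ii), so that
$\Theta\le\vartheta^{\ex{n_1}+\ex{n_2}}$. Put $A=\lambda^{-m}(1-\vartheta/\lambda)^{-2m}$.
By (\ref{beta}) and (\ref{box}),
\[
\vartheta^{\ex l}\beta(l)\le A\lambda^{|l|}\quad(|l|\ge m),\qquad
(\delta_j+\delta_{|l|})\beta(l)\le A\lambda^{\max(j,|l|)}\quad(|l|<m).
\]
The bounds for $l=j+n$ and $l=j-n$ add up to at most $\frac98A\lambda^{j+n}$. In the first sum of
$\mathcal E_0$ we have $\Theta=1$ and $\beta(n)\beta(j-n)\le\beta(0)\beta(j)\le\beta(0)/(2m-1)$.
Splitting the second sum at $n=m$ and using (\ref{beta}), we obtain
\begin{equation}\label{low}
\frac{\gamma_0\mathcal E_0}{\delta_j}\le
\frac{4\gamma_0\beta(0)}{2m-1}\sum_{1\le n\le\frac{m-1}2}\delta_n
+\frac98\gamma_0\beta(0)A\sum_{n=1}^{m-1}(4q\lambda^2)^n
+\frac{\frac98\gamma_0(16q)^m}{[(1-\vartheta/\lambda)(1-q\vartheta\lambda)]^{2m}} .
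\end{equation}
Now insert (\ref{gam}) and $q<0.00187$. In case (i) the right side is at most
\[
0.71\cdot2^{-m/2}+1.58\,(32/49)^m+0.45\sqrt m\;0.645^m\le0.18+0.29+0.16<1/1.4 .
\]
In case (ii), where $A=(4/27)^m$, it is $\lesssim0.87^m+0.64^m+0.98^m$. By (\ref{red}), Lemma~\ref{est} holds
for $j<m$.

\subsection{The faces with $j\in H$}

Only case (ii) remains. Since $\delta_j=0.96^m$, it suffices to show that $\gamma_j\mathcal E_0\lesssim0.95^m$.
Put $\ell=2m-j$, so that $1\le\ell<m$ and $\gamma_j\lesssim\binom{4m}\ell\le(4m)^\ell/\ell!$.
The terms of $\gamma_j\mathcal E_0$ fall into four groups. The last three contain $O(m)$ terms each.

\emph{(a) Terms with $n=m+l\ge m$.} By (\ref{T1}) and (\ref{T3}), both pairs have $\Theta\le3^j9^l$. Also
$\beta(j\pm n)\le\beta(m+j+l)\le3^l\beta(m+j)$, because $j>m$. Since
$\gamma_j\beta(m+j)=\gamma_0\binom{2m-1}j$, summation with (\ref{beta}) gives a total
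\[
\lesssim q^m\gamma_0\binom{2m-1}j3^j(1-27q)^{-2m}\lesssim\Big[\frac{256q}{(1-27q)^2}\Big]^m\le0.54^m .
\]

\emph{(b) Pairs $\{-n,j+n\}$ with $n<m$.} Here $v=\ex{j+n}=m-\ell+n$. By (\ref{beta}),
\[
q^n\delta_n\beta(n)\lesssim64^{-m}(48q)^n,\qquad\beta(m+v)\le3^v(9/4)^m .
\]
Use (\ref{T2}), with $x^2/m\le m-3\ell/4$ and $9(64/27)^{3/4}>17$. As $432q<1$, each term is
\[
\lesssim(3/4)^m(432q)^n\,17^{-\ell}\binom{4m}\ell\le\big[\tfrac34(18/17)^4\big]^m\le0.95^m .
\]

\emph{(c) Pairs $\{n,j-n\}$ with $n\le j/2$.} For $1\le g\le m$ and $0\le v\le m$,
\[
\beta(m-g)=\frac{(g-1)!}{(2m-1)\cdots(2m-g)}\lesssim\frac{g!}{(1.47m)^g},\qquad
\beta(m+v)\le\frac{(5m/2)^v}{v!}.
\]
The first bound holds because the geometric mean in the denominator is least for $g=m$, and
$(2m)!/m!\ge(4m/e)^m$. The second is the inequality of the means.

Take $g=m-n$. If $j-n=m+v\ge m$, then $g=\ell+v$, and (\ref{T3}) gives
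\[
\gamma_j\beta(n)\beta(j-n)\Theta\lesssim\binom gv\frac{4^\ell15^v}{1.47^g}\le\Big(\frac{19}{1.47}\Big)^g\le13^g .
\]
If $j-n=m-g'<m$, then $\Theta=1$ and $\ell=g+g'\le2g$, so the same product is
$\lesssim(4/1.47)^\ell\le13^g$. In either case the term is $\lesssim\delta_n13^{m-n}\le2(13/16)^m$.

\emph{(d) Pairs $\{n,j-n\}$ with $j/2<n<m$.} Here $\Theta=1$ and both values of $\beta$ are at most $1$.
Each term is $\lesssim q^{m/2}16^m\le0.7^m$.

Adding the four groups completes the proof of Lemma~\ref{est}.

\end{document}
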